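\documentclass[a4paper,12pt]{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\Rbar}{\overline R}
\newcommand{\Pbar}{\overline P}
\newcommand{\Pt}{\widetilde P}
\newcommand{\msh}{\mu\mathrm{sh}}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1.}\ }
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\perf}{perf}
\DeclareMathOperator{\mf}{mf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\colim}{colim}

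\title[Mirror symmetry via Pham's join]
{On homological mirror symmetry for affine K3 surfaces
of degree two and four via Pham's join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lekili and Ueda
that the complement of a smooth ample divisor of degree $2$ or $4$
in a K3 surface is mirror to a Type III K3 surface,
based on the fact that its skeleton is a join of three finite sets.
\end{abstract}

\maketitle

Let $U$ be the affine surface obtained by removing
a smooth ample divisor $D$ from a K3 surface.
Up to Liouville isomorphism,
it depends only on the degree $d = D \cdot D$
and the divisibility $k$ of $[D]$, called the index.
We write $\cF(U) \subset \cW(U)$
for its compact and wrapped Fukaya categories,
taken to be $\bC$-linear, pretriangulated and idempotent-complete.
Their $\bZ$-grading is unique because $U$ is simply connected.

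Recall that a \emph{Type III K3 surface}
is glued from rational surfaces along anticanonical cycles,
subject to the triple point formula,
with a triangulated $2$-sphere as its dual complex.
Its degree $d$ is the number of triple points,
and its index $k$ is the divisibility of the logarithm of the monodromy.
We call it \emph{split} if its complex structure
is the one chosen in \cite{LU}:
\begin{enumerate}
\item after corner blow-ups,
each component arises from a toric surface
by repeatedly blowing up points with toric coordinate $-1$
on the strict transform of the boundary, and
\item the gluing of boundary curves matches the points $-1$.
\end{enumerate}
By the classification of Friedman and Scattone \cite[Theorem 0.6]{FS},
split surfaces of equal degree and index
are connected by elementary modifications,
i.e., by Atiyah flops in the total space of a semistable smoothing
(see \cite[Sections 1.2 and 3]{HK} for the split case).
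On both sides one has $2k^2 \mid d$,
so that $k=1$ when $d$ is $2$ or $4$.

\begin{theorem}[Lekili--Ueda \cite{LU}] \label{th:main}
Assume that $D$ has degree $d \in \{2,4\}$,
and let $X$ be any split Type III K3 surface of degree $d$.
Then there is an equivalence
\begin{align} \label{eq:W}
 \cW(U) \simeq \coh X
\end{align}
which restricts to an equivalence
\begin{align} \label{eq:F}
 \cF(U) \simeq \perf X.
\end{align}
\end{theorem}

The proof in \cite{LU} starts from \cite[Theorem 1.7]{LU2},
which rests on a classification of $A_\infty$-structures
and on computations of Hochschild and symplectic cohomology.
Hacking and Keating \cite{HK} treat all degrees,
using mirror symmetry for log Calabi--Yau surfaces,
almost toric fibrations, and the Gross--Siebert program.
We use neither of these theorems.
The skeleton of $U$ is the link of a product of three star-shaped graphs,
and this reduces the symplectic computation
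to the case of a disk with marked points on the boundary.

\begin{proof}
Set $(a_1,a_2,a_3;h) = (2,6,6;6)$ if $d=2$
and $(4,4,4;4)$ if $d=4$.
The integers $b_i \coloneqq h/a_i$ satisfy $b_1+b_2+b_3 = h-1$.
Put $f \coloneqq z_1^{a_1}+z_2^{a_2}+z_3^{a_3}$.
The divisor $z_0=0$ in the K3 surface
$\{ f = z_0^h \} \subset \bP(1,b_1,b_2,b_3)$
is smooth and ample of degree $d$,
so we may take $U = f^{-1}(1) \subset \bC^3$
with the Stein structure given by $\varphi \coloneqq \sum_i |z_i|^2$.
Define
\begin{align}
 Y_i \coloneqq \{ z_i \in \bC \mid z_i^{a_i} \in \bR_{\ge 0} \}, \qquad
 Y \coloneqq Y_1 \times Y_2 \times Y_3, \qquad
 \Lambda \coloneqq Y \cap U.
\end{align}
Then $Y_i$ is a union of $a_i$ rays,
and $\Lambda$ is the join of three sets
of cardinalities $a_1$, $a_2$ and $a_3$.
It is a simplicial complex
with barycentric coordinates $t_i = z_i^{a_i}$.

\step{1}
\emph{The function $\varphi|_U$ is Morse,
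and its stable manifolds are the open simplices of $\Lambda$.}

The Liouville field is a constant positive multiple
of the gradient of $\varphi|_U$, which is complete.
The $i$-th entry of this gradient is
\begin{align}
 2 z_i - \frac{2 \sum_j a_j z_j^{a_j}}{\sum_j a_j^2 |z_j|^{2a_j-2}}
 \, a_i \bar z_i^{a_i-1}.
\end{align}
On $\Lambda$ this is a real multiple of $z_i$,
so the flow preserves every open simplex.

At a critical point $p$ one has
$\bar z_i = \kappa a_i z_i^{a_i-1}$ for some $\kappa \in \bC$,
and hence $|z_i|^2/a_i = \kappa z_i^{a_i}$.
Summing over $i$ gives $\kappa = \sum_i |z_i|^2/a_i > 0$,
so $p$ lies in an open simplex $\sigma$ of $\Lambda$.
The Hessian of $\varphi|_U$ at $p$
is the restriction of that of $\varphi - 2 \kappa \re f$.
For this form, $T_pU$ is the orthogonal sum of
$T_p\sigma \otimes \bC$ and the $z_j$-axes with $z_j(p)=0$.

On such an axis the quadratic term is
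$|z_j|^2$ if $a_j>2$, and $|z_j|^2 - 2\kappa \re z_j^2$ if $a_j=2$.
Both are positive definite, since $\kappa \le 1/3$ in the second case.
On $T_p \sigma$ the Hessian is negative definite,
because $\varphi|_\sigma = \sum_i t_i^{2/a_i}$
and at most one $a_i$ equals $2$.
By plurisubharmonicity it is then positive definite
on $\sqrt{-1}\, T_p\sigma$.
Thus $p$ is non-degenerate of index $\dim \sigma$,
and its stable manifold is an open subset of $\sigma$.
Since $\Lambda$ is compact and invariant,
it is covered by stable manifolds, and the claim follows.

In particular, $\Lambda$ is the skeleton of $U$,
and each triangle has a properly embedded cocore
which meets $\Lambda$ transversally at one interior point of that triangle.

\step{2}
\emph{The category $\cW(U)$ is glued from tensor products
of categories of type $A$.}

We use three general facts on the sheaf of categories $\msh_C$
of microlocal sheaves on a subanalytic conic Lagrangian $C$
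in a stably polarized exact symplectic manifold.
The superscript $c$ denotes compact objects.
\begin{enumerate}
\item[(a)]
The sheaf $\msh_C$ depends only on the germ along $C$
of the stably polarized contactization,
and is unchanged by taking the product with $(T^*\bR,\bR)$.
The left adjoints of the restrictions make $\msh_C(-)^c$ a cosheaf
\cite{Na,NS}.
\item[(b)]
If $C$ is the skeleton of a real analytic Weinstein manifold,
possibly relative to a subanalytic Legendrian stop,
then $\msh_C(C)^c$ is the opposite of the (partially) wrapped Fukaya category.
Cocores and linking disks corepresent microstalks
\cite[Theorem 1.4]{GPS}.
\item[(c)]
The external product gives an equivalence
$\msh_C \boxtimes \msh_{C'} \simeq \msh_{C \times C'}$
of sheaves of categories \cite[Theorem 1.4 and Section 3]{KL}.
\end{enumerate}
We need (c) only for products of unions of rays in $\bC$.
The contactization of $\bC$ is open in $S^*\bR^2$,
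so by (a) this is covered by the setting of cosphere bundles in \cite{KL}.
We polarize $\bC^3$ by $\bR^3$,
and give $U$ the induced stable polarization.
It is trivial as a real bundle, so it gives the usual signs in $\cW(U)$.

Near $\Lambda$, the characteristic foliation of $\{\im f = 0\}$
is spanned by the gradient $(a_i \bar z_i^{a_i-1})_i$ of $\re f$.
This field is transverse to $U$, and its flow preserves $Y$.
The coisotropic neighborhood theorem therefore identifies
the germs of $(\bC^3, Y)$ and $(U \times T^*\bR, \Lambda \times \bR)$
along $\Lambda$.
Both Liouville forms vanish on the strata of $Y$,
and $\Lambda$ is simply connected,
so they differ by the differential of a function vanishing on $Y$.
The identification thus lifts to the contactizations,
and (a) gives $\msh_\Lambda \simeq \msh_Y|_\Lambda$.
By (c), the sheaf $\msh_Y$ is locally constant
on the strata of $Y \setminus 0 \cong \Lambda \times \bR_{>0}$.
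Hence (a) and (b) give
\begin{align} \label{eq:Acolim}
 \cW(U)^{\mathrm{op}}
 \simeq \msh_Y(Y \setminus 0)^c
 \simeq \colim_{\emptyset \ne I \subset \{1,2,3\}} \msh_Y(Y^I)^c,
\end{align}
where $Y^I \coloneqq \{ z \in Y \mid z_i \ne 0 \text{ for all } i \in I \}$.
By (c) again, the whole cube $I \mapsto \msh_Y(Y^I)^c$,
including $I = \emptyset$,
is the tensor product of the three functors
\begin{align} \label{eq:Aarrow}
 (\perf \bC)^{\oplus a_i} \simeq \msh_{Y_i}(Y_i \setminus 0)^c
 \to \msh_{Y_i}(Y_i)^c.
\end{align}

By (b), the target of \eqref{eq:Aarrow} is computed by a disk with $a_i$ stops,
and the functor picks out the $a_i$ linking arcs.
It is well known (see e.g.~\cite{DK,HKK}) that this category
is the derived category of the linearly oriented $A_{a_i-1}$-quiver.
Up to shifts, the arcs are the simple modules
and the indecomposable module of dimension vector $(1,\ldots,1)$.
Each of them has microstalks of rank one on two adjacent rays of $Y_i$,
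and zero on the other rays.

\step{3}
\emph{The same gluing computes a category of matrix factorizations.}

Let $L$ be the abelian group generated by
$\vec x_1, \vec x_2, \vec x_3, \vec c$
with relations $a_i \vec x_i = \vec c$.
Grade $R \coloneqq \bC[x_1,x_2,x_3]$ by $\deg x_i = \vec x_i$, and put
\begin{align}
 W \coloneqq \sum_i x_i^{a_i}, \quad
 \vec x \coloneqq \sum_i \vec x_i, \quad
 R_I \coloneqq R/(x_i)_{i \in I}, \quad
 \Rbar \coloneqq R/(x_1x_2x_3).
\end{align}
Let $A$ be one of the rings $R_I$ or $\Rbar$.
A \emph{factorization} over $A$ is an $A$-module
graded by $(L \oplus \bZ)/\bZ(\vec c,-2)$,
with an endomorphism $\delta$ of degree $(0,1)$ such that $\delta^2 = W$.
In particular one has $(\vec c) = [2]$.
The coderived category of factorizations is compactly generated
by the finitely generated ones \cite{Po,EP},
and we write $\mf A$ for its subcategory of compact objects.
For $A=R_I$, this is the idempotent completion
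of the usual dg category of free factorizations of finite rank.

The twists $\bC(l)$, $l \in L$, of the residue field split-generate $\mf A$.
Indeed, let $E$ be a free factorization of finite rank over $R_I$.
Differentiating $\delta^2=W$ shows that
$x_i^{a_i-1}$ is null-homotopic on $E$ for $i \notin I$.
So $E$ is a summand of its tensor product
with the Koszul complex of these elements,
which is isomorphic to the factorization
$E/(x_i^{a_i-1})_{i \notin I}E$ of finite length.
The case of $\Rbar$ follows from the filtration
$E \supset x_1E \supset x_1x_2E \supset 0$.

Consider the analogous push-forward functors in one variable,
graded by $\bZ \vec x_i$:
\begin{align} \label{eq:Barrow}
 (\perf \bC)^{\oplus a_i} \simeq \mf(\bC,0) \to \mf(\bC[x_i], x_i^{a_i}).
\end{align}
The target is the stable category of graded $\bC[x_i]/(x_i^{a_i})$-modules,
which is again the derived category of the $A_{a_i-1}$-quiver.
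Here $a_i-1$ consecutive twists of $\bC$ are the simple modules.
The remaining one is a shift of their iterated extension,
a twist of $\bC[x_i]/(x_i^{a_i-1})$.
A functor out of $(\perf \bC)^{\oplus a_i}$ is just a list of $a_i$ objects,
and shifts can be absorbed in the source.
Therefore \eqref{eq:Aarrow} and \eqref{eq:Barrow} are equivalent.

The external product over $\bC$ commutes with push-forward,
so it maps the tensor product of the three functors \eqref{eq:Barrow}
to the cube $I \mapsto \mf R_I$.
This is an equivalence at each vertex,
since morphism complexes of free factorizations are multiplicative
and the generators $\bC(l)$ are external products.
We obtain an equivalence of cubes
\begin{align} \label{eq:cubes}
 \msh_Y(Y^I)^c \simeq \mf R_I, \qquad I \subset \{1,2,3\}.
\end{align}

Next we show that push-forward induces an equivalence
\begin{align} \label{eq:Bcolim}
 \colim_{I \ne \emptyset} \mf R_I \simeq \mf \Rbar.
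\end{align}
Let $m, m', m''$ run over the non-constant monomials which are non-zero in $A$,
and let $W_m$ be the coefficient of $m$ in $W$.
Let $\Omega_A$ be the free associative algebra
on odd generators $\theta_m$ of degree $(-\deg m, 1)$,
with the derivation
\begin{align}
 \partial \theta_m \coloneqq W_m - \sum_{m'm''=m} \theta_{m'} \theta_{m''}.
\end{align}
In terms of $\tau \coloneqq \sum_m m \otimes \theta_m$,
this says $\partial \tau + \tau^2 = W$.
It follows that $\partial^2=0$, and that
$J_A \coloneqq (A^\vee \otimes \Omega_A, \partial + \tau)$
is a factorization with a right action of the dg algebra $\Omega_A$.
Here $A^\vee$ is the graded dual of $A$,
on which the sum defining $\tau$ is locally finite.

Filter $J_A$ by the total degree of the monomials in
$m_0^\vee \otimes \theta_{m_1} \cdots \theta_{m_r}$.
The $x_i$ and the terms $W_m$ lower this degree,
and the associated graded complex is dual
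to the normalized bar resolution of the $A$-module $\bC$.
All graded pieces except $\bC \cdot 1^\vee \otimes 1$ are thus contractible,
so $\bC \to J_A$ is an isomorphism in the coderived category.
As $J_A$ is injective over $A$,
the derived morphisms between the twists of $\bC$ are computed by
$\Hom_A(\bC, J_A) = \Omega_A$.
Since these twists split-generate,
$J_A \otimes_{\Omega_A} (-)$ is an equivalence
from perfect graded $\Omega_A$-modules to $\mf A$.
For a quotient $A \to A'$ among our rings, one has inclusions
$\Omega_{A'} \subset \Omega_A$ and $J_{A'} \subset J_A$.
The latter is a map between resolutions of $\bC$,
so it identifies induction with push-forward,
compatibly with composition of quotients.

Now regard $\Omega_A$ as a dg category
whose objects are representatives of $L/\bZ \vec c$.
It is semi-free, with one cell for each object and each monomial $m$,
attached in order of increasing degree.
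A monomial is non-zero in $\Rbar$
exactly when it is non-zero in some $R_{\{i\}}$.
It is non-zero in both $R_I$ and $R_{I'}$
exactly when it is non-zero in $R_{I \cup I'}$.
So the $\Omega_{R_I}$ for $I \ne \emptyset$
form a cofibrant diagram of cell subcomplexes
with colimit $\Omega_{\Rbar}$.
This proves \eqref{eq:Bcolim},
because passing to perfect modules preserves homotopy colimits.

Add a variable $w$ of degree $\vec c - \vec x$, and set
\begin{align}
 F \coloneqq W + x_1x_2x_3w, \quad
 P \coloneqq [(\bA^4 \setminus 0)/\Hom(L,\bC^\times)], \quad
 Z \coloneqq \{F=0\} \subset P.
\end{align}
The element $x_1x_2x_3$ is regular,
and $W \colon \operatorname{Spec} \Rbar \to \bA^1$ is flat.
Under these hypotheses,
Kn\"orrer periodicity \cite[Theorem 4.2]{Hi} gives
$\mf \Rbar \simeq \mf(R[w],F)$.
The degree of $F$ is the sum of the degrees of the variables,
so Orlov's theorem \cite{Or} gives $\mf(R[w],F) \simeq \coh Z$
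(see \cite[Section 6]{BFK} for gradings with torsion).
Complex conjugation identifies $\cW(U)$ with its opposite.
Combining \eqref{eq:Acolim}, \eqref{eq:cubes} and \eqref{eq:Bcolim},
we find
\begin{align} \label{eq:Z}
 \cW(U) \simeq \mf \Rbar \simeq \mf(R[w],F) \simeq \coh Z.
\end{align}

\step{4}
\emph{One has $\coh Z \simeq \coh X$.}

We use the following base change principle (cf.~\cite{BP}).
Let $M$ and $M'$ be smooth stacks, proper and surjective over a variety $B$,
and suppose that pull-push along a proper correspondence over $B$
gives $\coh M \simeq \coh M'$.
Then $\coh M_0 \simeq \coh M'_0$ for the inverse images
of any effective Cartier divisor $B_0 \subset B$.
Indeed, the equivalence extends to a $\Qcoh B$-linear one on $\Qcoh$,
and $\coh M_0$ consists of the $\mathcal O_{B_0}$-modules in $\Qcoh M$
whose underlying object is in $\coh M$.

The stack $P$ is the smooth stack associated with the toric variety $\Pbar$
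of the face fan of the reflexive simplex
\begin{align}
 \Delta \coloneqq \{ n \in \bR^3 \mid n_1,n_2,n_3 \ge -1, \
 b_1n_1+b_2n_2+b_3n_3 \le 1 \}.
\end{align}
The vertices $v_0 = (-1,-1,-1)$ and $v_i = v_0 + a_i e_i$
correspond to $w$ and $x_i$.
The coordinates on the torus are $u_i = x_i^{a_i}/(x_1x_2x_3w)$,
so that
\begin{align} \label{eq:section}
 F = x_1x_2x_3w \, (1+u_1+u_2+u_3)
\end{align}
is a section of the anticanonical line bundle of $\Pbar$.

Perform star subdivisions at all lattice points of $\partial \Delta$,
beginning with those $e_i$ for which $b_i=1$, in increasing order of $i$.
The resulting variety $\Pt$ is smooth,
since empty lattice triangles are unimodular.
By \cite[Theorem 4.2]{Ka},
a crepant divisorial contraction of projective simplicial toric varieties
induces a pull-push equivalence between the associated smooth stacks.
Base change over $\Pbar$ then gives $\coh Z \simeq \coh X_0$,
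where $X_0 \subset \Pt$ is the divisor of $F$.

We claim that $X_0$ is a split Type III K3 surface of degree $d$.
By \eqref{eq:section}, the toric divisor of $n \in \partial \Delta$
has multiplicity $1+\min(0,n_1,n_2,n_3)$ in $X_0$.
So $X_0$ is reduced.
Its components are the closure of $\{1+u_1+u_2+u_3=0\}$
and the divisors of the $e_i$ with $b_i=1$.

If $d=2$, the relation $4e_3 = 2e_2+v_1+v_3$
shows that $\langle v_1,e_2,e_3 \rangle$ is a cone of $\Pt$.
In its chart, $X_0$ has the equation $s_2s_3(s_1+s_1^2+s_2+s_3)=0$,
so the origin is an ordinary triple point.
Let $P'$ be the blow-up of this point,
which adds the ray $e_1 = v_1+e_2+e_3$.
If $d=4$, put $P' \coloneqq \Pt$, and note that
$8e_2 = 4e_1+3v_2+v_3$ and $3e_3 = e_1+e_2+v_3$.

In both cases $\langle e_1,e_2,e_3 \rangle$ is a cone of $P'$, and each
$\langle e_i,v_0 \rangle = \langle e_i,v_i \rangle \cup \langle v_i,v_0 \rangle$
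is a union of cones.
Hence there is a toric morphism $\rho \colon P' \to \bP^3$
to the projective space with rays $v_0,e_1,e_2,e_3$
and homogeneous coordinates $u_0,\ldots,u_3$.
It is an isomorphism away from the three lines $u_0=u_i=0$.
The plane $H \coloneqq \{u_0+\cdots+u_3=0\}$ is transverse to all torus orbits,
and therefore so is $\rho^{-1}(H)$.
The reduced inverse image $X' \subset P'$ of $X_0$
is the union of $\rho^{-1}(H)$ and the divisors of $e_1,e_2,e_3$,
so it has simple normal crossings.
Its strata map birationally to those of the tetrahedron
\begin{align}
 \{p_0p_1p_2p_3=0\}, \qquad
 p_0 \coloneqq -(u_0+\cdots+u_3), \quad
 p_i \coloneqq u_i \quad (i=1,2,3).
\end{align}
Thus $X_0$ has simple normal crossings and rational components,
and its dual complex is a sphere with $d$ triangles.
By adjunction, the double curves are anticanonical on each component.

Each component of $X_0$, after the corner blow-up when $d=2$,
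maps to a face of the tetrahedron.
This map is an isomorphism away from the points
where the edges meet $\{u_0=0\} = \{p_0+\cdots+p_3=0\}$.
For the toric structure given by the $p_j$,
these are exactly the points with coordinate $-1$.
The strict transform of the triangle of edges is anticanonical,
so every blow-up in a factorization of the map
is centered on the strict transform of an edge.
This is condition (1),
and (2) holds because the gluing is induced from the tetrahedron.

The singular locus of $X_0$ lies over the point $x_1=x_2=x_3=0$ of $\Pbar$,
where $w \ne 0$.
So the threefold $\{F + t w^h = 0\} \subset \Pt \times \bA^1$
is smooth along $X_0$.
Over a neighborhood $B$ of $t=0$ it is a semistable smoothing of $X_0$.
This gives the triple point formula and proves the claim.

The given surface $X$ is now the central fiber of a smooth algebraic space
obtained from this threefold by Atiyah flops over $B$.
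Pull-push along an Atiyah flop is an equivalence by \cite{BO}.
This statement is \'etale local on the contraction,
so it also holds for algebraic spaces.
Base change gives $\coh X_0 \simeq \coh X$,
and \eqref{eq:W} follows from \eqref{eq:Z}.

\step{5}
\emph{The equivalence \eqref{eq:W} sends $\cF(U)$ onto $\perf X$.}

An object of $\cF(U)$ has finite-dimensional $\Ext^*$
to every object of $\cW(U)$.
Its image in $\coh X$ then has finite-dimensional $\Ext^*$
to every skyscraper sheaf, so it is perfect.
Conversely, a perfect complex $E$ on $X$ has finite-dimensional $\Ext^*(E,E)$.
It remains to show that any object of $\cW(U)$ with this property
lies in $\cF(U)$.
The question is insensitive to taking opposites,
so we regard $\cF(U)$ as a thick subcategory of
$\msh_\Lambda(\Lambda)^c \simeq \mf \Rbar$.

We first show that the restriction
$r \colon \msh_Y(Y) \to \msh_\Lambda(\Lambda)$
sends compact objects into $\cF(U)$.
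It is enough to consider an external product $G$ of three linking arcs.
Then $r(G)$ has microstalks of rank one on the faces of an octahedron
$\Theta = \Lambda \cap (Y_1' \times Y_2' \times Y_3')$,
where $Y'_i \subset Y_i$ is a union of two rays,
and zero microstalks on all other triangles.
This property determines an object up to shift.
Indeed, such an object is supported on $\Theta$,
since microsupports are coisotropic.
By Step 2 for disks with two stops,
$\msh_\Theta$ is locally constant with stalk $\operatorname{Mod} \bC$.
The sheaf of morphisms between two such objects
is therefore a shifted local system of rank one on $\Theta \cong S^2$,
which is trivial.
So it suffices to find a Lagrangian sphere in $U$
meeting the cocores of the faces of $\Theta$ once transversally,
and missing the other cocores.

Choose a smooth non-decreasing function $\chi$
equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.
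For small $\epsilon>0$, put $g \coloneqq \sum_i \chi(|z_i|/\epsilon) z_i^{a_i}$,
and smooth the corner of $Y'_i$ inside $\{|z_i|<\epsilon\}$
to get an embedded line $\gamma_i$.
Parametrize $\gamma_i$ by $y_i \in \bR$
so that $|z_i|=|y_i|$ for $|y_i| \ge \epsilon$.
On the Lagrangian $\gamma_1 \times \gamma_2 \times \gamma_3$,
the function $g = \sum_i \chi(|y_i|/\epsilon) |y_i|^{a_i}$ is real,
and its level set $V$ at $1$ is a star-shaped sphere.
This sphere agrees with $\Theta$ where all $|z_i| > 2\epsilon$,
and the rest of it lies within $O(\epsilon)$ of the edges of $\Theta$.

Since $g-f$ is $O(\epsilon)$ in the $C^1$-norm,
the level sets of $f_s \coloneqq (1-s)g+sf$ at $1$
are symplectic in a fixed large ball for $0 \le s \le 1$.
Their symplectic parallel transport is generated by the vector field $\xi_s$
which is symplectically orthogonal to them and satisfies $df_s(\xi_s) = g-f$.
This field is $O(\epsilon)$, and vanishes where all $|z_i|>2\epsilon$.
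The cocores are closed and disjoint from the edges of $\Lambda$,
so the transport of $V$ to $U$ is the required sphere.

By \eqref{eq:cubes} and \eqref{eq:Bcolim},
the left adjoint of $r$ is the push-forward $j_*$ from $\Rbar$ to $R$.
Hence $r = \mathbf R\!\Hom_R(\Rbar,-)$.
Let $E \in \mf \Rbar$.
The resolution $0 \to R(-\vec x) \to R \to \Rbar \to 0$
gives an exact triangle
\begin{align}
 E(\vec x)[-2] \to E \to r(j_* E),
\end{align}
whose last term lies in $\cF(U)$.
Since $h \vec x = (h-1)\vec c$, one has $E(h \vec x)[-2h] = E[-2]$.
Composing $hn$ twists of the first arrow,
we get a morphism $E[-2n] \to E$ with cone in $\cF(U)$.
If $\Ext^*(E,E)$ is finite-dimensional,
this morphism vanishes for large $n$,
and $E$ is a summand of the cone.
This proves \eqref{eq:F}.
\end{proof}

The first three steps also give \cite[Conjecture 1.4]{LU2},
with its $\bZ$-grading, for other exponents.

\begin{corollary} \label{cr:BP}
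For any $a_1,a_2,a_3 \ge 3$,
the Milnor fiber $U = \{z_1^{a_1}+z_2^{a_2}+z_3^{a_3}=1\}$ satisfies
\begin{align}
 \cW(U) \simeq \mf(R[w], W+x_1x_2x_3w).
\end{align}
\end{corollary}

\begin{proof}
Before the appeal to Orlov's theorem,
the values of the $a_i$ were used only to handle the exponent $2$ in Step 1.
\end{proof}

\begin{remark}
The closest precedent for Steps 1--3 is the work of Gammage \cite{Ga},
who obtains a $\bZ/2\bZ$-graded version of Corollary \ref{cr:BP}
by microlocal methods,
deforming the category of $U \cap (\bC^\times)^3$.
That $\Lambda$ is a deformation retract of $U$ is due to Pham \cite{Ph}.
Matching an open cover of a skeleton
with the closed cover of $\{x_1x_2x_3=0\}$ by planes
follows Nadler's treatment of pairs of pants \cite{Na}.
The relation between stars and factorizations of $x^a$ appears in \cite{DK},
and $\Omega_A$ is the curved cobar construction of \cite{Po,Tu}.
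Step 4 follows \cite{LU} in passing to a crepant resolution,
with the map to the tetrahedron replacing
the separate analysis of the components.
The last paragraph of Step 5 is an algebraic form
of Seidel's split-generation argument \cite{Se}.
\end{remark}

\end{document}
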